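# A sharp theory of storage capacity for linear associative memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear associative memory stores $n$ key–value pairs in a $d\times d$ matrix and is a standard model of factual recall in neural networks. For Gaussian embeddings its capacity is known to leading order, $d^2\sim 2n\log n$. For matrices of limited rank, a capacity has been predicted and shown to be achievable, but the matching impossibility bound was left open.

In this paper, we view storage as a classification problem with one positive example in every $n$, and apply the overfitting budget of Lyu, Zhou and Zhong. We prove that the threshold for an unconstrained matrix is
$$d^2/n=2\log n-3\log\log n+3-\log(16\pi)+o(1).$$
For rank at most $\kappa d$, the same law holds up to an additive constant less than $6$, with $d^2$ replaced by the squared Gaussian width of the rank constraint. This proves the missing impossibility bound. We also show that, at capacity, the bulk singular values of every solution follow a truncated quarter-circle law. The main tool is a version of Gordon's inequality for $n^2$ constraints built from only $2n$ Gaussian vectors.

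**Keywords:** associative memory, storage capacity, imbalanced classification, low rank, Gaussian comparison.

## 1 Introduction

Storing associations in a weight matrix is one of the oldest tasks set for neural networks [1, 12], and it has returned as a model of how language models recall facts [5, 15]. We are given keys $v_1,\dots,v_n$ and values $u_1,\dots,u_n$, all independent $\mathsf N(0,I_d)$. A matrix $W\in\mathbb R^{d\times d}$ assigns to key $i$ and value $j$ the *logit* $S_{ij}(W)=u_j^\top Wv_i$. We say that $W$ *stores the data* if
$$S_{ii}(W)>S_{ij}(W)\qquad\text{for all }i\ne j. \tag{1}$$
The capacity problem asks how large $n$ can be.

**Challenges of shared values.** Each value is the target of one key and a competitor for all the others. The constraints in (1) are therefore dependent, and the usual theory of the perceptron does not apply. Barnfield, Kim, Nichani, Lee and Lu [3] proved that the threshold is $d^2\sim2n\log n$. The relative error in this formula turns out to decay only like $\log\log n/\log n$, so the lower-order terms matter at every practical size.

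**Challenges of low rank.** A memory with a hidden layer of width $m$ has rank at most $m$, which makes the problem nonconvex. Giorlandino, Goldt and Maillard [9] found the leading-order capacity of a decoupled model in which every key has its own competitors. They proved that it is achievable in the model (1), and left the matching impossibility bound open.

**Our goal.** We answer three questions.

- Q1. Where is the threshold, beyond the leading order?
- Q2. What is the capacity under a rank constraint?
- Q3. What do solutions look like at capacity?

### 1.1 Characterizing capacity via the overfitting budget

Lyu, Zhou and Zhong [13] describe a high-dimensional linear classifier as follows. Its training logits are Gaussian test logits plus a distortion $\xi$, and $\mathbb E\xi^2$ cannot exceed the number of parameters per example. Under class imbalance it is cheap to move the minority logits, so these are pushed to the decision boundary.

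Regard the $n^2$ matrices $u_jv_i^\top$ as examples, positive when $i=j$. There are $d^2$ parameters, and the minority fraction is $1/n$. The cheapest way to separate the classes at level $t$ is to raise the positive logits to $t$ and truncate the negative ones at $t$. With $g\sim\mathsf N(0,1)$, the cost per key is
$$\Delta_n:=\min_{t\in\mathbb R}\Big\{\mathbb E(t-g)_+^2+(n-1)\,\mathbb E(g-t)_+^2\Big\}. \tag{2}$$
This suggests the threshold $d^2=n\Delta_n$. The argument is only a heuristic, since [13] assumes independent examples. We prove that its conclusion is correct.

Let $H$ be a $d\times d$ standard Gaussian matrix, let $H_{[m]}$ be its best rank-$m$ approximation, and put
$$w_m^2:=\mathbb E\|H_{[m]}\|_F^2,\qquad\text{so that } w_d^2=d^2.$$

**Theorem 1.1** (Capacity, informal version of Theorem 4.1). *Unconstrained storage has its threshold at $d^2/n=\Delta_n+o(1)$. Storage with rank $m\asymp d$ has its threshold at $w_m^2/n=\Delta_n+O(1)$.*

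Three comments follow.

- *Size of the correction.* For $n=1000$, formula (2) gives $\Delta_n\approx8.4$, whereas $2\log n\approx13.8$.
- *How the budget is spent.* If $t_n$ attains (2), then $\Delta_n=t_n^2+1+2+o(1)$. The first term raises the correct logit to $t_n$, and the second removes its fluctuation. The third truncates about $2\log n$ competitors.
- *Role of the rank.* The rank constraint lowers the available budget from $d^2$ to $w_m^2$.

### 1.2 Consequences for the spectrum

At capacity, almost the whole budget goes to the average correct logit. This forces every solution to resemble a truncation of the Hebbian matrix $\sum_iu_iv_i^\top$ in its bulk spectrum (Theorem 5.1).

## 2 Related work

**Associative memories.** The outer-product rule goes back to [1, 12]. Scaling laws, and capacity bounds up to logarithmic factors, appear in [5, 15]. The closest works are [3] and [9].

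The impossibility proof of [3] constructs a nonnegative linear dependence among the constraints. Such a certificate excludes all matrices at once, so it cannot locate the low-rank threshold, where full-rank solutions still exist. Besides the results quoted above, [9] gives evidence that the original and decoupled models learn the same spectrum. To our knowledge, neither the low-rank converse nor the lower-order terms were previously proved for (1).

**Budget formulas.** Mean-square formulas for capacity originate with Gardner [8]. Their reading as a limit on transport between test and training logits is due to Montanari and Zhou [14] and to [13]. Formula (2) is the separability threshold of [13] with zero signal and minority fraction $1/n$.

**Gaussian comparison.** We build on Gordon's inequality [10, 17] and on the interpolation estimates of Chatterjee [6] and Peccati and Turchi [16]. Treating matrices of small operator norm separately follows Bandeira and Maillard [2]. The achievability proof borrows Gaussian conditioning [4], leave-one-out analysis [7], and the use of reserved coordinates to repair violated constraints [11].

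## 3 Preliminaries

### 3.1 Asymptotics of the budget

Let $\phi$ be the standard normal density. Put $\mu_k(t)=\mathbb E(g-t)_+^k$ for $k\ge1$, and $\mu_0(t)=\mathbb P(g>t)$.

**Lemma 3.1.** *The minimizer $t_n$ in (2) satisfies $(n-2)\mu_1(t_n)=t_n$, and $n\mu_k(t_n)\sim k!\,t_n^{2-k}$ for each fixed $k$. Moreover,*
$$\Delta_n=t_n^2+3+o(1)=2\log n-3\log\log n+3-\log(16\pi)+o(1).$$
*If $a\ge1$ is bounded and $t=(t_n^2+2\log a)^{1/2}$, then $n\mu_2(t)=2/a+o(1)$.*

*Proof.* The objective in (2) equals $t^2+1+(n-2)\mu_2(t)$, and $\mu_2'=-2\mu_1$. This gives the equation for $t_n$, so $t_n\to\infty$. Since $\mu_k(t)\sim k!\,\phi(t)/t^{k+1}$ as $t\to\infty$, we obtain $n\phi(t_n)\sim t_n^3$. All the claims follow, the expansion by taking logarithms. ∎

### 3.2 Notations

Throughout we assume
$$n,d\to\infty,\qquad n\log n\asymp d^2,\qquad m\le d,\qquad m/d\to\kappa\in(0,1].$$
The second condition loses nothing, since deleting pairs preserves storage. Constants $c,C$ may depend on these parameters and on $\varepsilon$. The symbol $\tilde O$ hides powers of $\log n$, and "w.h.p." means with probability tending to one.

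The matrices $U,V\in\mathbb R^{n\times d}$ have rows $u_j^\top$ and $v_i^\top$. For $\Lambda\in\mathbb R^{n\times n}$, let
$$X(W,\Lambda)=\sum_{i,j}\Lambda_{ij}S_{ij}(W)=\langle\Lambda UW,V\rangle=\langle W,U^\top\Lambda^\top V\rangle .$$
The standard Gaussian matrices $G\in\mathbb R^{n\times n}$ and $H\in\mathbb R^{d\times d}$ are independent of each other and of the data.

The norm $\|A_{[m]}\|_F$ is the maximum of $\langle A,W\rangle$ over $\operatorname{rank}W\le m$ and $\|W\|_F\le1$. With $k_0=\lceil n^{1/4}\rceil$, the *head* of $W$ is $W^h=W_{[k_0]}$ and its *bulk* is $W^b=W-W^h$. If $\|W\|_F=1$, then $\|W^b\|_{\rm op}\le n^{-1/8}$.

Nets are taken in Frobenius norm unless stated otherwise. The standard facts (F1)–(F4) are listed in Appendix E.

## 4 Precise asymptotics of storage capacity

Let $a=w_m^2/(md)$. Then $1\le a\le4+o(1)$, and $a=1$ when $m=d$.

**Theorem 4.1** (Capacity). *Fix $\varepsilon>0$.*

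*(a) **(Impossibility)** If $w_m^2/n\le\Delta_n-\varepsilon$, then w.h.p. no matrix of rank at most $m$ stores the data.*

*(b) **(Achievability)** If $w_m^2/n\ge\Delta_n+a-1+2\log a+\varepsilon$, then w.h.p. some matrix of rank at most $m$ stores the data.*

The gap $a-1+2\log a$ is eventually less than $5.8$, and it vanishes at full rank. Parts (a) and (b) are proved in Appendices B and C.

**Corollary 4.2** (Full rank). *Suppose that*
$$d^2/n-2\log n+3\log\log n\to y\in[-\infty,\infty].$$
*The probability that some matrix stores the data tends to $1$ if $y>3-\log(16\pi)$, and to $0$ if $y<3-\log(16\pi)$.*

Let $s$ have the quarter-circle density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$. Define $s_\kappa$ by $\mathbb P(s\ge s_\kappa)=\kappa$, and put
$$\nu_\kappa=\mathrm{Law}\big(s\mathbf 1\{s\ge s_\kappa\}\big),\qquad q(\kappa)=\mathbb E\big[s^2\mathbf 1\{s\ge s_\kappa\}\big].$$
The quarter-circle law gives $w_m^2/d^2\to q(\kappa)$, which yields the answer to the question left open in [9].

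**Corollary 4.3** (Limited rank). *If $n\log n/d^2\to\alpha$, then w.h.p. storage with rank at most $m$ is possible for $\alpha<q(\kappa)/2$ and impossible for $\alpha>q(\kappa)/2$.*

## 5 Consequences for the spectrum

Write $\nu(A)$ for the empirical distribution of the $d$ singular values of $A$, and $\mathsf W_2$ for the quadratic Wasserstein distance.

**Theorem 5.1** (Structure of solutions). *Suppose $2n\log n/w_m^2\to\lambda\in(0,1]$. W.h.p., every $W$ of rank at most $m$ that stores the data has $W^b\neq0$, and $\bar W=W^b/\|W^b\|_F$ satisfies the following, uniformly over such $W$.*

*(a) **(Correct logits)** $n^{-1}\sum_iS_{ii}(\bar W)\ge(1-o(1))\sqrt{2\log n}$.*

*(b) **(Spectrum)** $\mathsf W_2\big(\nu(\sqrt{q(\kappa)d}\,\bar W),\,\nu_\kappa\big)^2\le2q(\kappa)(1-\sqrt\lambda)+o(1)$.*

At $\lambda=1$ the bulk spectrum of every solution converges to $\nu_\kappa$. This case is not vacuous: by Theorem 4.1(b), solutions exist when $w_m^2\ge2n\log n$. The proof is in Appendix D.

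## 6 Discussions

**The constant at limited rank.** For $\kappa<1$ we locate the threshold in a window of bounded width, but we do not determine the additive constant. The gap arises because our construction fixes the row space of $W$ before correcting individual logits.

**Future work.** The proofs use Gaussian embeddings and rank proportional to $d$. It would be interesting to treat correlated embeddings, smaller ranks, and memories with a nonlinear hidden layer.

## Appendix A. Gaussian comparison with shared values

Define the auxiliary process
$$\hat X(W,\Lambda)=\|W\|_F\langle\Lambda,G\rangle+\|\Lambda\|_F\langle W,H\rangle .$$

**Lemma A.1.** *Let $\mathcal A\subset\mathbb R^{d\times d}$ and $\mathcal B\subset\mathbb R^{n\times n}$ be finite nonrandom sets whose elements satisfy*
$$\|W\|_F\le2,\qquad\|W\|_{\rm op}\le\varrho,\qquad\|\Lambda\|_{\rm op}\le K,$$
*where $1/n\le\varrho\le1$. Let $N\ge\max\{n,\log(|\mathcal A||\mathcal B|)\}$. With probability at least $1-2e^{-N}$ over $U$, every function $\psi:\mathcal A\times\mathcal B\to\mathbb R$ satisfies*
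$$\mathbb E_V\min_W\max_\Lambda(X+\psi)\ \ge\ \mathbb E\min_W\max_\Lambda(\hat X+\psi)-CK\sqrt\varrho\,N, \tag{A.1}$$
$$\mathbb E_V\max_\Lambda\min_W(X+\psi)\ \le\ \mathbb E\max_\Lambda\min_W(\hat X+\psi)+CK\sqrt\varrho\,N. \tag{A.2}$$

By padding with zeros, the lemma also covers keys of dimension less than $d$.

*Proof.* **Step 1: Covariances.** Given $U$, the process $X$ is centered Gaussian with covariance $\langle\Lambda UW,\Lambda'UW'\rangle$. This is a quadratic form in $U$ with matrix $(\Lambda^\top\Lambda')\otimes(WW'^\top)$. That matrix has trace $\langle\Lambda,\Lambda'\rangle\langle W,W'\rangle$, Frobenius norm at most $2K^2\varrho\sqrt n$, and operator norm at most $K^2\varrho^2$.

Apply (F2) with $s=3N$ and take a union bound. With probability at least $1-2e^{-N}$, all pairs of indices satisfy
$$\big|\langle\Lambda UW,\Lambda'UW'\rangle-\langle\Lambda,\Lambda'\rangle\langle W,W'\rangle\big|\le\eta:=CK^2\varrho N .$$
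Fix such a $U$.

**Step 2: Interpolation.** Let $X^+=X+\|W\|_F\|\Lambda\|_F\,z$, where $z$ is an independent standard normal variable. Up to an error of at most $\eta$, the covariance of $X^+$ minus that of $\hat X$ is
$$D=\big(\|W\|_F\|W'\|_F-\langle W,W'\rangle\big)\big(\|\Lambda\|_F\|\Lambda'\|_F-\langle\Lambda,\Lambda'\rangle\big).$$
This is nonnegative, and it vanishes if $W=W'$ or $\Lambda=\Lambda'$.

For an array $y$ and $\beta>0$, put
$$Z_W=\sum_\Lambda e^{\beta(y+\psi)(W,\Lambda)},\qquad F(y)=-\beta^{-1}\log\sum_WZ_W^{-1}.$$
Then $F$ is within $N/\beta$ of $\min_W\max_\Lambda(y+\psi)$. Let $\pi_W\propto Z_W^{-1}$ and $p_{W\Lambda}=e^{\beta(y+\psi)(W,\Lambda)}/Z_W$ be the associated probability weights. Direct differentiation gives
$$\partial_{W\Lambda}\partial_{W'\Lambda'}F=\beta\,\pi_Wp_{W\Lambda}\big[\delta_{WW'}(\delta_{\Lambda\Lambda'}-2p_{W\Lambda'})+\pi_{W'}p_{W'\Lambda'}\big].$$
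These derivatives are nonnegative when $W\ne W'$, and their absolute values sum to at most $4\beta$. Gaussian integration by parts therefore yields
$$\frac{d}{ds}\,\mathbb EF\big(\sqrt s\,X^++\sqrt{1-s}\,\hat X\big)\ge-2\beta\eta .$$

Integrating with $\beta=\sqrt{N/\eta}$ proves (A.1) for $X^+$, with error $4\sqrt{\eta N}$. Removing the term in $z$ costs at most $2K\sqrt n\le2K\sqrt\varrho N$. Exchanging the two indices and changing all signs proves (A.2). ∎

## Appendix B. Impossibility: Proof of Theorem 4.1(a)

We first show that a solution has a substantial bulk. We then prove a budget inequality for the bulk, and finally apply it to the optimal truncation.

### B.1 Step 1: Every solution has a bulk

**Lemma B.1.** *W.h.p., every $W$ that stores the data satisfies $\|W^b\|_F\ge c\|W\|_F/\sqrt{\log n}$.*

*Proof.* Put $z_i=u_{2i}-u_{2i-1}$ and
$$F(W)=\sum_{i\le n/2}(z_i^\top Wv_{2i-1})_+ .$$
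This function is subadditive and positively homogeneous, and it vanishes if $W$ stores the data.

Condition on $U$ with $\|U\|_{\rm op}\le2\sqrt n$. For a fixed index set $I$, the norm $\|\sum_{i\in I}z_iv_{2i-1}^\top\|_F$ has mean at most $Cd\sqrt n$ and is $C\sqrt n$-Lipschitz in $V$. By (F1) and a union bound over $I$, w.h.p.
$$F(W)\le Cn\sqrt{\log n}\,\|W\|_F\qquad\text{for all }W. \tag{B.1}$$

For fixed $L$ with $\|L\|_F=1$, the variables $z_i^\top Lv_{2i-1}$ are independent and symmetric, with variance $2$ and fourth moment at most $36$. The Paley–Zygmund and Hoeffding inequalities give $F(L)\ge cn$ with probability at least $1-e^{-cn}$.

The unit-norm matrices of rank at most $k_0$ have an $n^{-10}$-net of log-cardinality $\tilde O(n^{3/4})$. Together with (B.1), this shows that w.h.p. $F(L)\ge cn\|L\|_F$ for every $L$ of rank at most $k_0$. If $W$ stores the data, then
$$cn\|W^h\|_F\le F(W^h)\le F(W)+F(-W^b)\le Cn\sqrt{\log n}\,\|W^b\|_F .\qquad∎$$

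### B.2 Step 2: A uniform budget inequality

**Proposition B.2.** *Let $\mathcal B$ be a nonrandom set of $n\times n$ matrices with $\log|\mathcal B|\le n\log^4n$ and operator norms at most $\log^3n$. Let $0\le b\le n\log n$. Suppose there is a measurable choice $\Gamma=\Gamma(G)\in\mathcal B$ such that*
$$\mathbb E\big(b-\langle\Gamma,G\rangle+\|\Gamma\|_F\|H_{[m]}\|_F\big)_+\le n^{0.9}. \tag{B.2}$$
*Then w.h.p. every $W$ with $\operatorname{rank}W\le m$ and $\|W\|_F=1$ satisfies*
$$\max_{\Lambda\in\mathcal B}X(W,\Lambda)\ge b\|W^b\|_F-n^{0.95}.$$

*Proof.* Each head has the form $AQ^\top$, where $A,Q\in\mathbb R^{d\times k_0}$, $Q^\top Q=I$ and $\|A\|_F\le1$. Let $\mathcal N$ be an $n^{-10}$-net of such pairs, so that $\log|\mathcal N|=\tilde O(n^{3/4})$. For $(A,Q)\in\mathcal N$, let $\mathcal A_Q$ be an $n^{-10}$-net of
$$\{W':\ \operatorname{rank}W'\le m,\ W'Q=0,\ \|W'\|_F\le1,\ \|W'\|_{\rm op}\le n^{-1/8}\}.$$

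For each $W$ in the statement, there are $(A,Q)\in\mathcal N$ and $W'\in\mathcal A_Q$ such that $AQ^\top$ and $W'$ are within $3n^{-10}$ of $W^h$ and $W^b$. Indeed, $W^b(I-QQ^\top)$ belongs to the displayed set. When $\|U\|_{\rm op},\|V\|_{\rm op}\le2\sqrt n$, these approximations change the asserted inequality by $o(1)$. It therefore suffices to prove that w.h.p., for all $(A,Q)\in\mathcal N$,
$$Y_{A,Q}:=\min_{W'\in\mathcal A_Q}\max_{\Lambda\in\mathcal B}\Big\{X(W',\Lambda)+X(AQ^\top,\Lambda)-b\|W'\|_F\Big\}\ge-\tfrac12n^{0.95}.$$

Take $N=2n\log^4n$, $K=\log^3n$ and $\varrho=n^{-1/8}$. W.h.p., $\|U\|_{\rm op}\le2\sqrt n$ and the conclusion of Lemma A.1 holds for all the sets $\mathcal A_Q$ at once. Fix such a $U$.

The process $X(AQ^\top,\cdot)$ depends only on $VQ$. Since $W'Q=0$, the process $X(W',\cdot)$ is independent of $VQ$. Condition on $VQ$ and apply (A.1), putting the last two terms of $Y_{A,Q}$ into $\psi$.

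In the auxiliary problem, choose $\Lambda=\Gamma(G)$. The term $X(AQ^\top,\Gamma)$ has mean zero because $\Gamma$ is independent of $V$. Also $\langle W',H\rangle\ge-\|W'\|_F\|H_{[m]}\|_F$ and $\|W'\|_F\le1$. Hence (B.2) gives
$$\mathbb E_VY_{A,Q}\ge-n^{0.9}-\tilde O(n^{15/16}).$$

Finally, $Y_{A,Q}$ is $\tilde O(\sqrt n)$-Lipschitz in $V$, because $\|\Lambda UW\|_F\le\|\Lambda\|_{\rm op}\|U\|_{\rm op}\|W\|_F$. By (F1), it falls $n^{0.9}$ below its mean with probability at most $\exp(-n^{0.79})$. A union bound over $\mathcal N$ completes the proof. ∎

### B.3 Step 3: Completing the proof

Let $\mathcal B$ consist of the matrices that have

- nonnegative off-diagonal entries and zero row sums;
- at most $\log^2n$ nonzero entries in each row and column;
- all entries in $n^{-10}\mathbb Z\cap[-\log n,\log n]$.

This set satisfies the size and norm conditions of Proposition B.2. If $W$ stores the data, then
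$$X(W,\Lambda)=\sum_{i\ne j}\Lambda_{ij}(S_{ij}-S_{ii})\le0\qquad\text{for all }\Lambda\in\mathcal B. \tag{B.3}$$

Write $t=t_n$ and define
$$h_i=t-G_{ii},\qquad r_i=\sum_{j\ne i}(G_{ij}-t)_+,\qquad R_i=\sum_{j\ne i}(G_{ij}-t)_+^2 .$$
Call row $i$ *good* if $|G_{ii}|\le t/2$ and $r_i\ge t/2$. On a good row put $\omega_i=h_i/r_i\in[0,3]$ and
$$\Gamma^0_{ii}=-h_i,\qquad\Gamma^0_{ij}=\omega_i(G_{ij}-t)_+\quad(j\ne i).$$
Set the other rows to zero. A direct computation shows that a good row contributes
$$\tfrac12h_i^2+\big(\omega_i-\tfrac12\omega_i^2\big)R_i \tag{B.4}$$
to $\langle\Gamma^0,G\rangle-\frac12\|\Gamma^0\|_F^2$.

By Lemma 3.1,
$$\mathbb Er_i=t+o(1),\qquad\operatorname{Var}r_i\le\mathbb ER_i\to2,\qquad\operatorname{Var}R_i\to0 .$$
Thus $\omega_i\to1$ in probability and $R_i\to2$ in $L^2$. By (F4) and the Gaussian tail bound, a row fails to be good with probability at most $Ce^{-ct^2}$. The row contributions are therefore independent, with mean $\frac12(t^2+3)+o(1)=\frac12\Delta_n+o(1)$ and second moment $O(\log^2n)$.

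Now
$$\langle\Gamma^0,G\rangle-\|\Gamma^0\|_F\|H_{[m]}\|_F\ \ge\ \langle\Gamma^0,G\rangle-\tfrac12\|\Gamma^0\|_F^2-\tfrac12\|H_{[m]}\|_F^2 .$$
By hypothesis, the right side has mean at least $\varepsilon n/2-o(n)$. Its standard deviation is $\tilde O(\sqrt n)$, using (F1) for the last term. So the left side of (B.2) is $\tilde O(\sqrt n)$ for $\Gamma^0$ and $b=\varepsilon n/4$.

To obtain $\Gamma\in\mathcal B$, round the off-diagonal entries of $\Gamma^0$ down to the grid and reset the diagonal so that the rows sum to zero. If the result is not in $\mathcal B$, set $\Gamma=0$.

The entries of $\Gamma^0$ are at most $3t/2$ in absolute value. The number of entries of $G$ above $t$ in a row or column is binomial with mean $O(\log n)$. The exceptional case thus has probability smaller than any power of $1/n$, and (B.2) holds for $\Gamma$.

By Proposition B.2 and (B.3), w.h.p. any unit-norm solution of rank at most $m$ has $\|W^b\|_F\le4n^{-0.05}/\varepsilon$. This contradicts Lemma B.1. ∎

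## Appendix C. Achievability: Proof of Theorem 4.1(b)

Step 1 conditions on the Hebbian matrix. Step 2 applies the budget to multipliers that are spread over rows and columns. Step 3 shows that logistic regression produces such multipliers. Step 4 deduces approximate storage, and Step 5 makes it exact.

We use the parameters
$$t^2=t_n^2+2\log a,\qquad\theta^2=\frac{a+2+\varepsilon/2}{t^2},\qquad\sigma^2=1+\theta^2,\qquad\gamma=\frac1{\log n},\qquad K=n^{0.01}.$$
By Lemma 3.1, the hypothesis gives $w_m^2/n\ge(\sigma t)^2+\varepsilon/2-o(1)$.

### C.1 Step 1: Conditioning on the Hebbian matrix

Reserve the last $d'=\lceil d/\log^2n\rceil$ key coordinates, and write $V=[V^\circ,V']$ and $m^\circ=m-d'$. Until Step 5, the matrices $W$ and $H$ have size $d\times(d-d')$, and logits are computed from $V^\circ$.

Let $O=U(U^\top U)^{-1/2}$. We may realize the data as
$$V^\circ=\tilde V+O(Z-O^\top\tilde V),$$
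where $U,Z,\tilde V,V'$ are independent standard Gaussian matrices. Let $\tilde S$ and $\tilde X$ denote $S$ and $X$ computed from $\tilde V$. Then
$$S_{ij}(W)=\tilde S_{ij}(W)+n^{-1/2}u_j^\top B(W)u_i,\qquad B(W)=\sqrt n\,W(Z-O^\top\tilde V)^\top(U^\top U)^{-1/2}. \tag{C.1}$$

Put
$$W_0=Z_{[m^\circ]}/\|Z_{[m^\circ]}\|_F,\qquad\tau=\|Z_{[m^\circ]}\|_F/\sqrt n .$$
Removing $d'$ columns and $d'$ singular values lowers $\mathbb E\|H_{[m]}\|_F^2$ by at most $Cdd'=o(n)$. By (F1) and (F3), w.h.p. $\tau^2\ge w_m^2/n-o(1)$, and hence
$$\tau\ge\sigma t+5\gamma,\qquad\|W_0\|_{\rm op}\le C/\sqrt d . \tag{C.2}$$
Fix such a $Z$, also satisfying $\|Z\|_{\rm op}\le3\sqrt d$.

Let $E$ be the space of matrices that are orthogonal to $W_0$ and whose row space lies in that of $W_0$. Its dimension is $dm^\circ-1$. Since $dm=w_m^2/a\ge nt^2/a$, for large $n$ we have
$$\theta^2\dim E\ge n\Big(1+\frac2a+\frac\varepsilon{3a}\Big). \tag{C.3}$$

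Define the compact convex set
$$\mathcal W=\big\{W_0+W_1:\ W_1\in E,\ \|W_1\|_F\le\theta,\ \|W_1\|_{\rm op}\le3\theta/\sqrt m\big\}.$$
It does not depend on $(U,\tilde V)$. Its elements have rank at most $m^\circ$ and operator norm at most $C/\sqrt d$, and they satisfy $\langle W,Z\rangle=\tau\sqrt n$.

### C.2 Step 2: The budget for spread multipliers

Let $\mathcal S_K$ be the set of $n\times n$ matrices with nonnegative off-diagonal entries whose rows and columns have $\ell_1$ norm at most $K$. Put $\psi(\Lambda)=-\sigma t\sum_{i\ne j}\Lambda_{ij}$.

**Lemma C.1.** *W.h.p.,*
$$\sup_{\Lambda\in\mathcal S_K}\min_{W\in\mathcal W}\{\tilde X(W,\Lambda)+\psi(\Lambda)\}\le\tilde O(n^{0.97}).$$

*Proof.* Let $M=\lceil n^{0.07}\rceil$, and let $\mathcal B$ be the set of matrices in $\mathcal S_{2K}$ with entries in $M^{-1}\mathbb Z$. Then $\log|\mathcal B|\le CnKM\log n$. By Schur's test, its elements have operator norm at most $2K$.

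We first reduce to $\mathcal B$ by Maurey's sampling argument. Given $\Lambda\in\mathcal S_K$, round each entry independently and without bias to an adjacent multiple of $1/M$. Call the result $\Lambda'$. Entry $(i,j)$ has variance at most $|\Lambda_{ij}|/M$, so Bernstein's inequality gives $\Lambda'\in\mathcal B$ with probability $1-o(1)$.

If all $\|u_j\|^2,\|\tilde v_i\|^2\le2d$, then expectations over the rounding satisfy
$$\mathbb E\|U^\top(\Lambda'-\Lambda)^\top\tilde V\|_F^2\le\frac{4d^2nK}M,\qquad\mathbb E\big(\psi(\Lambda')-\psi(\Lambda)\big)^2\le\frac{\sigma^2t^2nK}M .$$
Some $\Lambda'\in\mathcal B$ therefore changes $\tilde X+\psi$ by $\tilde O(n^{0.97})$, uniformly over $\mathcal W$.

Let $\mathcal A$ be an $n^{-10}$-net of $\{W\in\mathcal W:\|W\|_F=\sigma\}$. Restricting $W$ to $\mathcal A$ can only raise the minimum. Apply (A.2) with $\varrho=C/\sqrt d$ and $N=CnKM\log n$. The error term is $\tilde O(n^{0.965})$. The max–min is $CK\sqrt n$-Lipschitz in $\tilde V$, so by (F1) it remains to bound the expected auxiliary value.

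Set $\xi_{ii}=G_{ii}$, and $\xi_{ij}=(G_{ij}-t)_+$ for $i\ne j$. For $W\in\mathcal A$ and $\Lambda\in\mathcal B$, the Cauchy–Schwarz inequality gives
$$\hat X(W,\Lambda)+\psi(\Lambda)\le\|\Lambda\|_F\big(\sigma\|\xi\|_F+\langle W,H\rangle\big). \tag{C.4}$$

By Lemma 3.1, $\|\xi\|_F^2$ has mean $n(1+2/a+o(1))$ and variance $O(n)$. Let $H_E$ be the projection of $H$ onto $E$, and consider
$$W^*=W_0-\theta H_E/\|H_E\|_F .$$
With probability $1-O(1/n)$, this matrix belongs to $\mathcal W$ by (F3), and
$$\langle W^*,H\rangle\le\log n-(1-o(1))\,\theta\sqrt{\dim E}.$$
By (C.3), Chebyshev's inequality and $\sigma\to1$, the bracket in (C.4) is then negative at the net point nearest $W^*$, except with probability $O(1/n)$.

The bracket, minimized over $\mathcal A$, has second moment $O(d^2)$, and $\|\Lambda\|_F\le2K\sqrt n$. By Cauchy–Schwarz, the exceptional event contributes $O(Kd)$ to the expectation. This proves the lemma. ∎

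### C.3 Step 3: Logistic regression has spread multipliers

Define the *residuals* of $W$ by
$$x_{ij}=\tilde S_{ij}-\sigma t-\gamma\quad(i\ne j),\qquad x_{ii}^\pm=\pm\tilde S_{ii}-\gamma .$$
Let $\beta=\log^3n$ and $\ell(x)=\beta^{-1}\log(1+e^{\beta x})$. Note that
$$x_+\le\ell(x)\le x_++1,\qquad0\le\ell'(x)\le\beta\ell(x)\le e^{\beta x}.$$

Let $\mathcal E(W)$ be the sum of $\ell$ over all residuals, and let $\hat W$ minimize $\mathcal E$ on $\mathcal W$. Among minimizers we always take the one of least norm. Write $\mathcal E_i$ and $\mathcal E^j$ for the parts of $\mathcal E$ from row $i$ and column $j$, diagonal terms included.

**Lemma C.2.** *W.h.p., $\beta\mathcal E_i(\hat W)\le K$ and $\beta\mathcal E^j(\hat W)\le K$ for all $i,j$.*

*Proof.* Let $W^{(i)}$ minimize $\mathcal E-\mathcal E_i$ on $\mathcal W$. It is independent of $\tilde v_i$. The two minimizing properties give $\mathcal E_i(\hat W)\le\mathcal E_i(W^{(i)})$.

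By (F1), (C.2) and $\theta\to0$, w.h.p. the matrix $U$ satisfies (E.1) and
$$\|W^\top u_j\|\le\|W_0^\top u_j\|+3\theta\|u_j\|/\sqrt m\le1+o(1)\qquad\text{for all }j\text{ and all }W\in\mathcal W .$$
Condition on such a $U$ and on all keys except $\tilde v_i$. The logits $y_j=\tilde S_{ij}(W^{(i)})$ are then centered Gaussian with variances at most $1+o(1)$.

Let $k=\lceil n^{0.005}\rceil$, and let $T$ be the average of the $k$ largest $y_j$. For $s>0$, convexity gives $e^{sT}\le k^{-1}\sum_je^{sy_j}$. Optimizing over $s$ yields
$$\mathbb ET\le(1+o(1))\sqrt{2\log(n/k)} .$$
By (E.1), an average of $k$ distinct values $u_j$ has squared norm at most $2d/k+C\sqrt{d\log n}$. Hence the Lipschitz constant of $T$ in $\tilde v_i$ is at most $C\big(k^{-1/2}+(\log n/d)^{1/4}\big)$.

It follows from (F1) that, with probability $1-O(n^{-2})$,
$$T\le\sigma t-1,\qquad\max_j|y_j|\le C\sqrt{\log n}.$$
Fewer than $k$ logits then exceed $\sigma t-1$, and so
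$$\beta\mathcal E_i(W^{(i)})\le C\beta k\sqrt{\log n}+ne^{-\beta}\le K .$$

Take a union bound over $i$. For columns, the minimizer of $\mathcal E-\mathcal E^j$ is independent of $u_j$, and the same argument applies with keys and values exchanged. ∎

### C.4 Step 4: Approximate storage

From now on all residuals are evaluated at $\hat W$. Put
$$\hat\Lambda_{ij}=\ell'(x_{ij})\quad(i\ne j),\qquad\hat\Lambda_{ii}=\ell'(x_{ii}^+)-\ell'(x_{ii}^-).$$
By Lemma C.2, w.h.p. $\hat\Lambda\in\mathcal S_K$ and every residual is at most $K$.

First-order optimality on the convex set $\mathcal W$ says that $\hat W$ minimizes $\tilde X(\cdot,\hat\Lambda)$ there. Summing over all residuals $x$, Lemma C.1 gives
$$\sum_x\ell'(x)(x+\gamma)=\tilde X(\hat W,\hat\Lambda)+\psi(\hat\Lambda)\le\tilde O(n^{0.97}).$$
Each negative term on the left is at least $-e^{-\beta\gamma}=-e^{-\log^2n}$, and $\ell'(x)\ge1/2$ for $x\ge0$. Therefore
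$$\sum_xx_+\le\tilde O(n^{0.97}). \tag{C.5}$$

We now return to the true logits through (C.1). Write $B=B(\hat W)$. By (F3), w.h.p. $\|B\|_{\rm op}\le C$ and $\|\sqrt n(U^\top U)^{-1/2}-I\|_{\rm op}\le C\sqrt{d/n}$. Consequently,
$$\frac{\operatorname{tr}B}{\sqrt n}=\frac{\langle\hat W,Z\rangle}{\sqrt n}-\frac1n\sum_i\tilde S_{ii}(\hat W)+\tilde O(n^{-1/4})\ \ge\ \tau-2\gamma, \tag{C.6}$$
where the inequality uses (C.5).

Let
$$e_i=n^{-1/2}\Big(\max_{j\ne i}|u_j^\top Bu_i|+|u_i^\top Bu_i-\operatorname{tr}B|\Big).$$
Then $e_i\le Cd/\sqrt n\le C\sqrt{\log n}$, and Lemma E.1 gives $\sum_ie_i=\tilde O(n^{3/4})$. Define the deficit of key $i$ by
$$\delta_i=\Big(\gamma+\max_{j\ne i}S_{ij}(\hat W)-S_{ii}(\hat W)\Big)_+ .$$
Equations (C.1), (C.2) and (C.6) imply
$$\delta_i\le\max_{j\ne i}(x_{ij})_++(x_{ii}^-)_++e_i .$$
Together with (C.5), this yields
$$\max_i\delta_i\le3K,\qquad\sum_i\delta_i^2\le\tilde O(n^{0.98}). \tag{C.7}$$

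### C.5 Step 5: Completing the proof

The deficits are independent of the reserved coordinates $v_i'$. Put
$$W'=\frac2{dd'}\sum_l\delta_l\,u_lv_l'^\top,\qquad W=[\hat W,W'].$$
Then $\operatorname{rank}W\le m^\circ+d'=m$. The new block adds to logit $(i,j)$ the amount
$$\frac2{dd'}\sum_l\delta_l\langle u_l,u_j\rangle\langle v_l',v_i'\rangle .$$

W.h.p., (E.1) holds and $\frac34d'\le\|v_i'\|^2\le2d'$ for all $i$. The term $l=i$ is then at least $\delta_i$ when $j=i$, and it is $\tilde O(K/\sqrt d)$ in absolute value when $j\ne i$.

Condition on $v_i'$ and on everything outside $V'$. The remaining terms sum to a centered Gaussian variable. By (C.7), its variance is at most
$$\frac C{d^2d'}\Big(K^2d^2+d\log n\sum_l\delta_l^2\Big)=\tilde O(n^{-0.02}).$$
A union bound shows that these sums are $\tilde O(n^{-0.01})$ for all $(i,j)$. Hence, for all $i\ne j$,
$$S_{ii}(W)-S_{ij}(W)\ge(\gamma-\delta_i)+\delta_i-\tilde O(n^{-0.01})>0 .\qquad∎$$

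## Appendix D. Spectrum: Proof of Theorem 5.1

**Part (a).** Let $p=\lceil\log n\rceil$. Let $\mathcal B$ consist of the matrices with zero diagonal, exactly $p$ nonzero entries in each row, all equal to $1/p$, and at most $\log^2n$ nonzero entries in each column.

Let $\Gamma$ mark the $p$ largest off-diagonal entries in each row of $G$. Its column counts are binomial with mean $p$. Thus $\Gamma\in\mathcal B$ except with probability smaller than any power of $1/n$. On that event, replace it by a fixed member of $\mathcal B$.

The average of the $p$ largest among $n-1$ independent standard normal variables has mean $(1-o(1))\sqrt{2\log n}$. To see the lower bound, note that the $p$-th largest exceeds $(1-\eta)\sqrt{2\log n}$ w.h.p. for each fixed $\eta>0$. The average has variance at most one by (F1). Also $\|\Gamma\|_F=\sqrt{n/p}$, so $\|\Gamma\|_F\|H_{[m]}\|_F$ has mean $O(n)$ and standard deviation $O(\sqrt n)$.

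Hence (B.2) holds with $b=(1-\eta)n\sqrt{2\log n}$ for any fixed $\eta\in(0,1)$. If $W$ stores the data, then $X(W,\Lambda)\le\sum_iS_{ii}(W)=\langle W,U^\top V\rangle$ for all $\Lambda\in\mathcal B$. Normalize $\|W\|_F=1$. Proposition B.2 gives
$$\langle W,U^\top V\rangle\ge b\|W^b\|_F-n^{0.95}.$$

Write $U^\top V=(U^\top U)^{1/2}Z$, where $Z$ is a $d\times d$ standard Gaussian matrix. By (F3),
$$|\langle W^h,U^\top V\rangle|\le C\sqrt{k_0nd}=\tilde O(n^{7/8}).$$
Subtract the head and divide by $\|W^b\|_F$, which is at least $c/\sqrt{\log n}$ by Lemma B.1. Since $\eta$ is arbitrary, this proves (a).

**Part (b).** W.h.p., $\|U^\top V/\sqrt n-Z\|_F=o(d)$ and $\|Z_{[m]}\|_F=(1+o(1))w_m$. Part (a) therefore gives
$$\langle\bar W,Z\rangle\ge(\sqrt\lambda-o(1))\,\|Z_{[m]}\|_F .$$

Let $\mathbf s$ and $\mathbf s'$ be the ordered singular values of $\bar W$ and of $Z_{[m]}/\|Z_{[m]}\|_F$. Both are unit vectors, and $\bar W$ has rank at most $m$. Von Neumann's trace inequality gives $\langle\mathbf s,\mathbf s'\rangle\ge\sqrt\lambda-o(1)$, so
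$$\|\mathbf s-\mathbf s'\|^2\le2(1-\sqrt\lambda)+o(1).$$
By the quarter-circle law and (F3), the empirical distribution of $\sqrt{q(\kappa)d}\,\mathbf s'$ converges to $\nu_\kappa$ in $\mathsf W_2$, in probability. The triangle inequality completes the proof. ∎

## Appendix E. Technical lemmas

We use the following standard facts. See [18] for (F1)–(F3).

- **(F1)** If $f$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}f\le L^2$ and $\mathbb P(|f-\mathbb Ef|>s)\le2e^{-cs^2/L^2}$.
- **(F2)** (Hanson–Wright.) For a standard Gaussian vector $z$ and a matrix $A$, we have $|z^\top Az-\operatorname{tr}A|\le C(\|A\|_F\sqrt s+\|A\|_{\rm op}s)$ with probability at least $1-2e^{-s}$.
- **(F3)** For $N\ge d$, the singular values of an $N\times d$ standard Gaussian matrix lie within $\sqrt d+s$ of $\sqrt N$, with probability at least $1-2e^{-cs^2}$.
- **(F4)** For independent $Y_j\ge0$, we have $\mathbb P\big(\sum Y_j\le\sum\mathbb EY_j-s\big)\le\exp\big(-s^2/(2\sum\mathbb EY_j^2)\big)$. This follows from $e^{-y}\le1-y+y^2/2$ for $y\ge0$.

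In particular, w.h.p.
$$\tfrac34d\le\|u_i\|^2\le2d,\qquad|\langle u_i,u_j\rangle|\le C\sqrt{d\log n}\qquad\text{for all }i\ne j, \tag{E.1}$$
and the same bounds hold for the keys.

**Lemma E.1.** *W.h.p., every $B\in\mathbb R^{d\times d}$ satisfies*
$$\sum_i\max_{j\ne i}|u_j^\top Bu_i|+\sum_i|u_i^\top Bu_i-\operatorname{tr}B|\le Cn\sqrt{d\log n}\,\|B\|_{\rm op}.$$

*Proof.* Both sums are seminorms in $B$. It suffices to treat a $1/2$-net of the operator-norm unit ball, taken in that norm, which has at most $5^{d^2}\le e^{Cn\log n}$ points.

The second sum is the maximum over signs $\epsilon_i$ of $\sum_i\epsilon_i(u_i^\top Bu_i-\operatorname{tr}B)$. This quadratic form has Frobenius norm at most $\sqrt{nd}$ and operator norm at most $1$. Apply (F2) with $s=Cn\log n$ and take a union bound.

For the first sum, let $j(i)\ne i$ attain the $i$-th maximum. A uniformly random subset of $[n]$ contains $i$ but not $j(i)$ with probability $1/4$. Hence there is a set $I$, disjoint from $j(I)$, that carries at least a quarter of the sum.

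Fix such a set, a map $j$ on it, signs $\epsilon_i$, and a net point $B$. Condition on the values outside $I$, all of squared norm at most $2d$. Then $\sum_{i\in I}\epsilon_iu_{j(i)}^\top Bu_i$ is centered Gaussian with variance at most $2nd$. There are at most $e^{Cn\log n}$ choices in total, so a union bound gives the claim. ∎
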